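\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\inv}{^{-1}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\title[Local lifts and Lie foliations]
{Local lifts and the diffeomorphism group of a Lie foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of G.~Hector, E.~Mac\'{\i}as-Virg\'os and
A.~Sotelo-Armesto for the diffeomorphism group of the quotient $G/\Gamma$ of a
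connected simply connected Lie group by a dense totally disconnected subgroup.
A single local lift, taken near the identity of $G$, turns out to be a local
morphism followed by a translation. This determines both the group and its
diffeology, and no lifting theorem for $G\to G/\Gamma$ is needed. The rigidity
of non-quadratic linear foliations on tori follows in a few lines.
\end{abstract}

\maketitle

\section{Introduction}

The space of leaves of a Lie foliation with dense leaves on a compact manifold
is a quotient $G/\Gamma$, where $G$ is a connected simply connected Lie group
and $\Gamma$ is a dense totally disconnected subgroup. Its topology is trivial,
but its diffeology, in the sense of J.-M.~Souriau \cite{SOURIAU}, is not.
G.~Hector, E.~Mac\'{\i}as-Virg\'os and A.~Sotelo-Armesto proved in \cite{HMS}
that
$$\Diff(G/\Gamma)\cong(\Aut_\Gamma(G)\ltimes G)/\Gamma$$
as diffeological groups. The formula had been announced in \cite{HM}, and it
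extends work of P.~Donato and P.~Iglesias \cite{DI} and of P.~Iglesias and
G.~Lachaud \cite{IL} on the case $G=\R$.

The proof in \cite{HMS} begins by lifting a map of $G/\Gamma$ to the whole of
$G$. For this one builds a distribution on $G\times G$ out of local lifts,
integrates it, and shows that a maximal integral manifold covers $G$. The lift
is then shown to be affine. To identify the diffeology, the construction is
needed again with parameters, and one must lift plots of $\Diff(G/\Gamma)$ to
plots of $\Diff(G)$. The related argument of G.~Hector, E.~Mac\'{\i}as-Virg\'os
and E.~Sanmart\'{\i}n-Carb\'on \cite[\S4.1]{HMSC} also starts from a global
lift, which it takes from the theory of diffeological coverings.

In this note we dispense with that lifting step. We take one local lift $F(t,x)$
of a family of maps, which exists by the definition of the quotient diffeology,
and observe that
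$$F(t,xy)=F(t,x)\,\theta(y)$$
for $x,y$ near the identity, with $\theta$ independent of $t$. So $\theta$ is a
local morphism, and it extends to $G$. Since every neighbourhood of the identity
projects onto the whole of $G/\Gamma$, there are no further lifts to be glued.
Since $\theta$ does not depend on $t$, plots need no separate treatment. The
extension of local morphisms is a textbook property of simply connected groups,
which involves neither $\Gamma$ nor diffeology. We include its proof, so that
the argument is complete.

Two ideas are borrowed. The constancy of $\varphi(x)\inv\varphi(x\gamma)$,
$\gamma\in\Gamma$, is used for a global lift $\varphi$ in \cite{HM} and
\cite[Lemma 4.4]{HMS}. Working with a lift on a small open set is the classical
method for the irrational torus $\R/(\Z+\alpha\Z)$, where one finds that the
derivative of the lift is constant; see \cite{DI} and \cite[Exercise 4]{BOOK}.
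Our contribution is to combine them, for an arbitrary $G$ and with parameters.

\section{Diffeological spaces}

We use only the following definitions; see \cite{BOOK}. A diffeology on a set
$X$ is a collection of maps from open subsets of Euclidean spaces to $X$, called
{\it plots}. It must contain the constant maps, be stable under smooth changes
of parameters, and contain every map which is locally a plot. A map is
{\it differentiable} if it sends plots to plots. The plots of a manifold are the
smooth maps into it.

The plots of a subset are those of the ambient space with values in the subset,
and the plots of a product are the pairs of plots. The plots of a quotient of
$X$ are the maps which lift {\it locally} to plots of $X$. In the space
$\D(X,X)$ of differentiable maps, $\alpha\colon U\to\D(X,X)$ is a plot if
$(t,p)\mapsto\alpha(t)(p)$ is differentiable on $U\times X$. The group
$\Diff(X)$ of invertible elements of $\D(X,X)$ carries the subset diffeology. A
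{\it diffeological group} is a group with a diffeology for which multiplication
and inversion are differentiable.

\section{Homogeneous spaces and local morphisms}

From now on $G$ is a connected simply connected Lie group, and $\Gamma\subset G$
is a dense totally disconnected subgroup, not necessarily countable. We write
$[x]=x\Gamma$, and $g\cdot[x]=[gx]$ for the action of $G$ on $G/\Gamma$. Let
$\End_\Gamma(G)$ be the monoid of Lie group morphisms $\theta\colon G\to G$ with
$\theta(\Gamma)\subset\Gamma$.

\begin{prop}\label{AFFINE}
Let $\alpha\colon U\to\D(G/\Gamma,G/\Gamma)$ be a plot and let $t_0\in U$. There
exist an open ball $B\subset U$ around $t_0$, a smooth map $g\colon B\to G$ and
a single $\theta\in\End_\Gamma(G)$ such that
$$\alpha(t)[x]=[g(t)\theta(x)],\qquad t\in B,\ x\in G.$$
\end{prop}

\begin{proof}
The differentiable map $(t,x)\mapsto\alpha(t)[x]$ lifts near $(t_0,e)$. So there
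are a ball $B$ around $t_0$, an open neighbourhood $W$ of $e$ and a smooth map
$F\colon B\times W\to G$ with $[F(t,x)]=\alpha(t)[x]$. Put
$$g(t)=F(t,e),\qquad \theta(y)=F(t_0,e)\inv F(t_0,y),$$
and choose a connected open neighbourhood $V$ of $e$ with $VV\subset W$.

If $y\in\Gamma\cap V$, the continuous map $(t,x)\mapsto F(t,x)\inv F(t,xy)$ sends
the connected set $B\times V$ into $\Gamma$, because $[xy]=[x]$. It is therefore
constant, equal to its value $\theta(y)$ at $(t_0,e)$. As $\Gamma\cap V$ is dense
in $V$, continuity in $y$ gives
\begin{equation}\label{KEY}
F(t,xy)=F(t,x)\,\theta(y),\qquad t\in B,\ x,y\in V.
\end{equation}
For $t=t_0$ this says that $\theta(xy)=\theta(x)\theta(y)$. Hence $\theta|_V$
extends to a Lie group morphism $G\to G$ (Lemma \ref{EXT} below), which we again
call $\theta$.

Fix $t\in B$ and let $f(p)=g(t)\inv\cdot\alpha(t)(p)$. By (\ref{KEY}), for
$x,y\in V$ we have $F(t,y)=g(t)\theta(y)$ and
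$F(t,xy)=g(t)\theta(x)\theta(y)$, so that $f[xy]=\theta(x)\cdot f[y]$. Every
coset of $\Gamma$ is dense, hence meets $V$. Thus each $x\in V$ satisfies
$$f(x\cdot p)=\theta(x)\cdot f(p)\qquad\text{for all }p\in G/\Gamma.$$
The elements $x\in G$ with this property form a subgroup, and $V$ generates the
connected group $G$, so every $x\in G$ has it. Since $f[e]=[e]$, we obtain
$f[x]=[\theta(x)]$, which is the required formula. Taking $x\in\Gamma$ in it
shows that $\theta(\Gamma)\subset\Gamma$.
\end{proof}

The fact used above is O.~Schreier's monodromy theorem
\cite[Ch.~II, \S VII]{CHEVALLEY}. We recall the well-known proof by deformation
of paths (compare \cite{ATKIN}).

\begin{lemm}\label{EXT}
Let $V\subset G$ be a connected open neighbourhood of $e$, and let
$\theta\colon V\to G$ be a smooth map with $\theta(xy)=\theta(x)\theta(y)$
whenever $x,y,xy\in V$. Then $\theta$ extends to a Lie group morphism $G\to G$.
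\end{lemm}

\begin{proof}
Call $S\subset G$ {\it small} if $S\inv S\subset V$; every point has a small
neighbourhood. Cut a path $c$ in $G$ into small arcs, with successive endpoints
$x_0,\dots,x_k$, and put
$$P(c)=\theta(x_0\inv x_1)\,\theta(x_1\inv x_2)\cdots\theta(x_{k-1}\inv x_k).$$
By hypothesis, an extra cut does not change the product, so $P(c)$ depends only
on $c$. Clearly $P$ is invariant under left translations and multiplicative
under concatenation, and for a path in a small set it depends only on the
endpoints. A homotopy with fixed endpoints can be cut into squares with small
images, and pushing the path across one square at a time does not change $P$.

As $G$ is simply connected, we may thus define $\Theta(x)=P(c)$, where $c$ is any
path from $e$ to $x$. If $c'$ joins $e$ to $y$, then $c$ followed by $xc'$ joins
$e$ to $xy$, whence $\Theta(xy)=\Theta(x)\Theta(y)$. For $x\in V$, take $c$ inside
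$V$. Then $\theta(x_{j-1}\inv x_j)=\theta(x_{j-1})\inv\theta(x_j)$, and the
product telescopes to $\theta(x)$. So the morphism $\Theta$ extends $\theta$; it
is smooth near $e$, hence everywhere.
\end{proof}

\section{The diffeomorphism group}

Let $\Aut_\Gamma(G)$ be the group of invertible elements of $\End_\Gamma(G)$,
that is, of automorphisms of $G$ with $\theta(\Gamma)=\Gamma$. It has the
diffeology of a subset of $\Diff(G)$. We give $\Aut_\Gamma(G)\ltimes G$ the
product diffeology and the law
$$(\theta,g)(\eta,h)=(\theta\eta,\,g\theta(h)).$$
The group $\Gamma$ embeds in it by $i(\gamma)=(i_\gamma,\gamma\inv)$, where
$i_\gamma(x)=\gamma x\gamma\inv$.

For $\theta\in\End_\Gamma(G)$ and $g\in G$ we define a map of $G/\Gamma$ by
$$\rho(\theta,g)[x]=[g\theta(x)].$$
It is differentiable, because the plots of $G/\Gamma$ lift locally to $G$, and
we have
\begin{equation}\label{LAW}
\rho(\theta,g)\circ\rho(\eta,h)=\rho(\theta\eta,\,g\theta(h)),
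\qquad\rho(\id,e)=\id.
\end{equation}
In particular $\rho$ restricts to a group morphism
$\Aut_\Gamma(G)\ltimes G\to\Diff(G/\Gamma)$.

\begin{theo}[{\cite[Theorem 4.3]{HMS}}]\label{MAIN}
For every dense totally disconnected subgroup $\Gamma$ of a connected simply
connected Lie group $G$, the map $\rho$ induces an isomorphism of diffeological
groups
$$\overline\rho\colon(\Aut_\Gamma(G)\ltimes G)/i(\Gamma)
\longrightarrow\Diff(G/\Gamma).$$
\end{theo}

We first determine which maps $\rho(\theta,g)$ are trivial and which are
invertible.

\begin{lemm}\label{KERNEL}
Let $\theta\in\End_\Gamma(G)$ and $g\in G$.
\begin{enumerate}
\item $\rho(\theta,g)=\id$ if and only if $(\theta,g)\in i(\Gamma)$.
\item If $\rho(\theta,g)$ is a diffeomorphism, then $\theta\in\Aut_\Gamma(G)$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) If $\rho(\theta,g)=\id$, the continuous map $x\mapsto x\inv g\theta(x)$ sends
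$G$ into $\Gamma$, so it is constant, equal to $g$. Thus $g\in\Gamma$ and
$\theta(x)=g\inv xg$, that is, $(\theta,g)=i(g\inv)$. Conversely,
$\rho(i(\gamma))[x]=[x\gamma\inv]=[x]$.

(2) By Proposition \ref{AFFINE}, applied to a constant plot, the inverse of
$\rho(\theta,g)$ is some $\rho(\eta,h)$. By (\ref{LAW}) and part (1), both
$\theta\eta$ and $\eta\theta$ are invertible in the monoid $\End_\Gamma(G)$.
Hence so is $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
By Lemma \ref{KERNEL}(1), $i(\Gamma)$ is the kernel of $\rho$. So it is a normal
subgroup, and $\overline\rho$ is an injective morphism. If $(\theta_t,g_t)$ is a
plot of $\Aut_\Gamma(G)\ltimes G$, then $g_t\theta_t(x)$ is smooth in $(t,x)$.
As the plots of $G/\Gamma$ lift locally, $t\mapsto\rho(\theta_t,g_t)$ is a plot.
Thus $\overline\rho$ is differentiable.

In the other direction, Proposition \ref{AFFINE} and Lemma \ref{KERNEL}(2) show
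that every plot of $\Diff(G/\Gamma)$ has locally the form
\begin{equation}\label{PLOT}
t\mapsto\rho(\theta,g(t)),\qquad\theta\in\Aut_\Gamma(G),\ g\text{ smooth}.
\end{equation}
For constant plots, this says that $\overline\rho$ is onto. For arbitrary plots,
it says that $\overline\rho\,\inv$ is differentiable, since
$t\mapsto(\theta,g(t))$ is a plot of $\Aut_\Gamma(G)\ltimes G$.

Finally, by (\ref{LAW}), products of plots of the form (\ref{PLOT}) are again of
that form, and so is the inverse
$t\mapsto\rho\bigl(\theta\inv,\theta\inv(g(t)\inv)\bigr)$. Hence
$\Diff(G/\Gamma)$ is a diffeological group, and therefore so is the quotient
identified with it by $\overline\rho$.
\end{proof}

\section{Lie foliations}

Let $\F$ be a $G$-Lie foliation with dense leaves on a compact connected manifold
$M$. By E.~Fedida's structure theorem \cite{FEDIDA}, the space of leaves $M/\F$
is diffeomorphic to $G/\Gamma$, where the holonomy group $\Gamma$ is dense and
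finitely generated; see \cite[\S5]{HMS} or \cite[\S4.2]{HMSC}. A countable
subset of $G$ is totally disconnected, so Theorem \ref{MAIN} applies.

\begin{coro}[\cite{HMS}]
$\Diff(M/\F)\cong(\Aut_\Gamma(G)\ltimes G)/i(\Gamma)$.
\end{coro}

\subsection{Non-quadratic foliations}
We end with the principal application given in \cite{HMS}. The computation is
the one made there, put in matrix form.

Let $m,n\geq1$, let $\beta$ be a real $n\times m$ matrix, and let $\F$ be the
foliation of $T^{m+n}$ defined by $dy+\beta\,dx=0$, where $x\in\R^m$ and
$y\in\R^n$. The map $(x,y)\mapsto y+\beta x$ induces a diffeomorphism
$$T^{m+n}/\F\cong\R^n/\Gamma,\qquad\Gamma=\Z^n+\beta\Z^m.$$
The foliation is {\it non-quadratic} if no non-zero rational polynomial of degree
at most $2$ vanishes at the entries of $\beta$. In that case no non-zero
$k\in\Z^n$ satisfies $\beta^Tk\in\Z^m$, so $\Gamma$ is dense by Kronecker's
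theorem.

\begin{coro}[{\cite[Theorem 8.7]{HMS}}]
If $\F$ is non-quadratic, then $\Aut_\Gamma(\R^n)=\{\pm\id\}$, and consequently
$\Diff(T^{m+n}/\F)\cong\Z_2\ltimes(T^{m+n}/\F)$.
\end{coro}

\begin{proof}
Let $\theta\in\Aut_\Gamma(\R^n)$. The columns of the matrices $\theta$ and
$\theta\beta$ lie in $\Gamma$, so $\theta=A+\beta B$ and $\theta\beta=C+\beta D$
for some integer matrices $A,B,C,D$. The entries of
$$XBX+AX-XD-C$$
are integer polynomials of degree at most $2$ in the entries of the $n\times m$
matrix $X$. They vanish at $X=\beta$, hence identically. Separating degrees, we
get $XBX=0$ and $AX=XD$ for all $X$.

Take $X=uv^T$, with $u\in\R^n$ and $v\in\R^m$ non-zero. The first identity gives
$v^TBu=0$, so $B=0$. The second shows that every $u$ is an eigenvector of $A$,
so $A$ is scalar. Thus $\theta$ is an integer multiple of $\id$. The same holds
for $\theta\inv$, whence $\theta=\pm\id$. Both signs occur and
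$i(\Gamma)=\{\id\}\times\Gamma$, so the last assertion follows from Theorem
\ref{MAIN}.
\end{proof}

\end{document}
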